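\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{mathrsfs}

\def\rd{{\rm d}}
\def\nn{\nonumber\\}
\def\cD{\mathscr{D}}
\def\vev#1{\left\langle #1 \right\rangle}
\def\res#1{\langle\!\langle #1 \rangle\!\rangle}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\def\sfc{\mathsf{c}}
\def\sd{\mathsf{d}}

\title{\boldmath Two Loop Renormalization of Scalar Theories with Any Number of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The geometric formula for the two-loop counterterms of scalar effective field theories (EFTs) is limited to interactions with at most two derivatives. We remove this limitation. In minimal subtraction, all sunset coefficients, for vertices with any number of derivatives, are generated by one function of three integers, which we obtain in closed form in terms of factorials and harmonic numbers. For massless theories we also sum the derivative expansion. This gives the complete non-linear two-loop renormalization group equation for four-field operators, and the two-loop mixing among operators with any fixed number of fields, both for arbitrary flavor structure and mass dimension. The applications are the $O(n)$ EFT and the four-Higgs operators of the Standard Model EFT at every dimension, and the two-loop running of the four-pion couplings of chiral perturbation theory at order $p^8$.
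}

\allowdisplaybreaks

\begin{document}
\maketitle

\section{Introduction}

Ultraviolet divergences are local, and at a given loop order they depend on only a few variations of the action. They can therefore be computed once for a generic fluctuation Lagrangian, after which renormalizing a particular theory is a matter of algebra. 't~Hooft did this at one loop~\cite{tHooft}, and refs.~\cite{AJM1,AJM2} adapted his formula to curved field spaces. Jenkins, Manohar, Naterop and Pag\`es obtained the two-loop formula~\cite{JMNP1} and its geometric form~\cite{JMNP2}. Earlier two-loop background field calculations include refs.~\cite{JackOsborn,BCE}.

The formula of ref.~\cite{JMNP2} allows any number of fields in a vertex, but no more than two derivatives. This class of theories is not closed under renormalization, since four-derivative operators appear at one loop. Their two-loop insertions were left open in ref.~\cite{JMNP2}, and higher-derivative operators remain one of the obstacles to the geometric approach~\cite{Assi}. A longer table of coefficients cannot solve the problem, because infinitely many are needed.

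Later progress has come from algorithms that work one mass dimension at a time. Functional methods~\cite{FPT,Guide,Born1} give covariant two-loop integrands for general vertices, whose counterterms are then extracted with the $R^*$ operation~\cite{HerzogRuijl}. Ref.~\cite{Jin} reduces the counterterms of tensor vacuum integrals to scalar ones in shifted dimensions. The two-loop renormalization group equations (RGE) are now known at dimension six for the Standard Model EFT (SMEFT)~\cite{Born2} and for general bosonic EFTs~\cite{Guedes}. The Higgs sector of SMEFT is known, at linear order in the coefficients, to five loops at dimension six and two loops at dimension eight~\cite{HKR}. Results for one real or complex scalar extend to dimension twelve~\cite{Cao1,Cao2}. At \emph{arbitrary} dimension, the anomalous dimensions of $\phi^4$ theory are known at one loop~\cite{KWP}, and at two loops for special classes of operators~\cite{Kehrein,DGM}. The one-loop RGE for all four-field couplings underlies the recursion relations for leading logarithms~\cite{KPV1,KPV2}.

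We obtain three two-loop results with no bound on the number of derivatives, all in minimal subtraction (MS). (a) Eqs.~\eqref{main}--\eqref{rule2} give the counterterms of any scalar EFT, to all orders in its couplings, with no integration, tensor reduction or subtraction left to do. The covariant integrand is equivalent to that of refs.~\cite{Guide,Born1}; the new step is the evaluation of all its counterterms in closed form. (b) Eq.~\eqref{rge4} is the full non-linear RGE for the four-field operators of a massless theory. (c) Eq.~\eqref{rgen} gives the linear mixing among all operators with a given number of fields in a general massless $\phi^4$ theory.

Sec.~\ref{sec:exp} sets up the covariant expansion, and Sec.~\ref{sec:deriv} states and proves the counterterm formula. Results (b) and (c) are derived in Sec.~\ref{sec:sum}. They are applied to the $O(n)$ EFT, SMEFT and chiral perturbation theory ($\chi$PT) in Secs.~\ref{sec:on}--\ref{sec:chpt}. In each case we first recover the known result and then go beyond it. Sec.~\ref{sec:conc} concludes.

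\section{Covariant Expansion of Higher-Derivative Interactions}\label{sec:exp}

We use Euclidean signature, $d=4-2\epsilon$, and the geometric notation of refs.~\cite{AJM2,JMNP2}. Gauge fields $A^\alpha_\mu$ are external, and couple through Killing vectors $t_\alpha$. The covariant derivatives are $D_\mu\phi=\partial_\mu\phi+A_\mu^\alpha t_\alpha$ and, on a tangent vector, $\cD_\mu v=\nabla_\mu v+A^\alpha_\mu\nabla_v t_\alpha$. The Lagrangian is
\begin{align}
\mathcal L=\frac12 g_{ij}\,D_\mu\phi^i D_\mu\phi^j+V+\sum C_{i_1\ldots i_k}(\phi)\,(\cD^{n_1}D\phi)^{i_1}\cdots(\cD^{n_k}D\phi)^{i_k}\,.
\label{lag}
\end{align}
The sum contains arbitrary higher-dimension operators, with Lorentz indices contracted among themselves or with external field strengths. It is treated in an expansion in the inverse EFT scale $1/M$.

Fluctuations are parameterized by a geodesic $\phi(\tau)$ with tangent vector $\eta$~\cite{Honerkamp}. The term of order $\eta^k$ is $\nabla_\tau^k\mathcal L/k!$ at $\tau=0$, and is generated by
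\begin{align}
\nabla_\tau C=\eta^i\nabla_iC\,,\qquad \nabla_\tau\eta=0\,,\qquad \nabla_\tau D_\mu\phi=\cD_\mu\eta\,,\qquad [\nabla_\tau,\cD_\mu]\,v=R(\eta,D_\mu\phi)\,v\,.
\label{rules}
\end{align}
The first three relations are in ref.~\cite{JMNP2}. The last is the sum of $[\nabla_\tau,\nabla_\mu]v=R(\eta,\partial_\mu\phi)v$ and $A_\mu^\alpha$ times the Killing identity $\eta^jv^k\nabla_j\nabla_kt_\alpha=R(\eta,t_\alpha)v$. It moves $\nabla_\tau$ through any number of derivatives.

In an orthonormal frame, $\cD_\mu=\partial_\mu+N_\mu$ with $N_\mu$ antisymmetric, and
\begin{align}
[Y_{\mu\nu}]_{ab}=[\cD_\mu,\cD_\nu]_{ab}=R_{abcd}\,D_\mu\phi^cD_\nu\phi^d+\nabla_bt_{\alpha a}F^\alpha_{\mu\nu}\,.
\end{align}
The terms needed at two loops are
\begin{align}
\mathcal L^{(2)}&=\frac12\,\eta\,(-\cD^2+Q)\,\eta\,,\nn
\mathcal L^{(3)}&=\frac1{3!}\sum A^{I_1I_2I_3}_{abc}\,(\cD_{I_1}\eta)^a(\cD_{I_2}\eta)^b(\cD_{I_3}\eta)^c\,,\nn
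\mathcal L^{(4)}&=\frac1{4!}\sum B^{I_1I_2I_3I_4}_{abcd}\,(\cD_{I_1}\eta)^a(\cD_{I_2}\eta)^b(\cD_{I_3}\eta)^c(\cD_{I_4}\eta)^d\,.
\label{fluct}
\end{align}
Here $\cD_I$ is a string of covariant derivatives of any length, $A$ and $B$ are symmetric under exchange of legs, and $Q$ is a symmetric differential operator of any order. In a two-derivative theory, $Q_{ab}=\nabla_a\nabla_bV-R_{acbd}D_\mu\phi^cD_\mu\phi^d$. By eq.~\eqref{rules}, all coefficients are field-space tensors.

Subdivergences require one-loop counterterms $S_1[\phi,\eta]$ with $\eta$ legs. These are not simply the expansion of $S_1[\phi,0]$, because $\eta$ is renormalized non-linearly~\cite{HPS}. At the point $\psi=\exp_\phi\eta$, the Hessian of $S$ with respect to $\eta$ differs from the covariant Hessian by a term proportional to $\delta S/\delta\psi$ that vanishes at $\eta=0$. Hence $S_1[\phi,\eta]=S_1[\psi,0]+\int\chi\cdot\delta S/\delta\psi$ with a local $\chi=O(\eta)$. The extra term comes from the change of integration variable $\psi\to\psi+\chi$, which does not alter the $\eta$-independent two-loop counterterm. One can also expand using a flat metric and treat $g_{ij}-\delta_{ij}$ as an interaction. The split is then linear, and this is the choice made from Sec.~\ref{sec:sum} on.

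\section{Derivation of the Two-Loop Formula}\label{sec:deriv}

\subsection{The Formula}

Take the point $x$ at which the counterterm is wanted as the origin of coordinates $z$, and use the gauge $z_\mu N_\mu=0$. In momentum space $z_\mu=i\partial/\partial p_\mu$. As in the covariant derivative expansion~\cite{Gaillard,Cheyette}, a background tensor $C$ and the derivative become the operators
\begin{align}
\hat C=\sum_{k\ge0}\frac{(z\cdot\cD)^kC(x)}{k!}\,,\qquad
\hat\cD_\mu=ip_\mu+\sum_{k\ge0}\frac{k+1}{(k+2)!}\,z_\nu\,(z\cdot\cD)^kY_{\nu\mu}(x)\,.
\label{hat}
\end{align}
The propagator is
\begin{align}
\hat G=\sum_{k\ge0}\Bigl[\frac1{p^2}\bigl(\hat\cD^2+p^2-\hat Q\bigr)\Bigr]^k\frac1{p^2}\,.
\end{align}
Let $\hat A=\sum\hat A^{I_1I_2I_3}\,\hat\cD_{I_1}\otimes\hat\cD_{I_2}\otimes\hat\cD_{I_3}$ act on functions of $p_1,p_2,p_3$, with $z=i\partial/\partial p_1$ in the coefficient. Transposition reverses the order of all factors and sends $\cD\to-\cD$. The sunset and figure-eight integrands are
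\begin{align}
\mathcal A&=\bigl[\hat A\,(\hat G\otimes\hat G\otimes\hat G)\,\hat A^T\,1\bigr]_{p_1+p_2+p_3=0}\,,\nn
\mathcal B&=\sum B^{I_1I_2I_3I_4}_{abcd}\,\bigl[\hat\cD_{I_1}\hat G\hat\cD_{I_2}^T1\bigr]^{ab}(p_1)\,\bigl[\hat\cD_{I_3}\hat G\hat\cD_{I_4}^T1\bigr]^{cd}(p_2)\,.
\label{integrands}
\end{align}
They are computed by differentiating rational functions, and each term is covariant. The two-loop counterterm is
\begin{align}
\boxed{\ \mathcal L^{(2)}_{\rm c.t.}=\frac1{(16\pi^2)^2}\,\mathcal P\Bigl[\frac1{12}\mathcal A-\frac18\mathcal B\Bigr]\ }
\label{main}
\end{align}
where the linear map $\mathcal P$ is defined as follows.

Keep only terms of total degree $-8$ in the momenta. There are finitely many at each order in $1/M$. Express $p_i\cdot p_j$ through the $p_i^2$ and cancel against the denominators. Each term is then $N/\prod_i(p_i^2)^{\nu_i}$, where $N$ is a polynomial of degree $2r$ in which every momentum is contracted with a background tensor, and $\nu_1+\nu_2+\nu_3=r+4$.

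If all $\nu_i\ge1$,
\begin{align}
\mathcal P\Bigl[\frac N{\prod_i(p_i^2)^{\nu_i}}\Bigr]=\sum_{k_1+k_2+k_3=r}Z(a_1,a_2,a_3)\prod_{i=1}^3\frac{(\Box_i/4)^{k_i}}{k_i!\,(\nu_i-1)!}\,N\,,\qquad a_i=\nu_i+k_i-1\,,
\label{rule1}
\end{align}
with $\Box_1=(\partial/\partial p_2-\partial/\partial p_3)^2$ and cyclic permutations. The function $Z(a,b,c)$ is symmetric, and $a+b+c=2r+1$. Let $a$ be its largest argument, and $H_k=\sum_{j=1}^k1/j$. For $a\le r$,
\begin{align}
Z(a,b,c)=\frac{(r-a)!\,(r-b)!\,(r-c)!}{(r+1)!}\,\frac1{2\epsilon}\,,
\label{Z1}
\end{align}
and for $a=r+1+n$ with $n\ge0$,
\begin{align}
Z(a,b,c)=\frac{(-1)^n(r-b)!\,(r-c)!}{n!\,(r+1)!}\left[-\frac1{2\epsilon^2}+\frac{2H_a+H_n-H_{r-b}-H_{r-c}-H_{r+1}}{2\epsilon}\right].
\label{Z2}
\end{align}

If one index is not positive, say $\nu_3\le0$, substitute $p_3=-p_1-p_2$ and cancel $p_1^2$ and $p_2^2$ again. This leaves a sum of contracted products $f_1(p_1)\cdot f_2(p_2)$, and
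\begin{align}
\mathcal P[f_1\cdot f_2]=-K\,\frac{\res{f_1}\cdot\res{f_2}}{\epsilon^2}\,,\qquad
\Big\langle\!\!\Big\langle\frac{p_{\mu_1}\cdots p_{\mu_{2j}}}{(p^2)^{j+2}}\Big\rangle\!\!\Big\rangle=\frac{\sum_{\rm pairings}\delta\cdots\delta}{2^j(j+1)!}\,.
\label{rule2}
\end{align}
The bracket vanishes on terms whose degree is not $-4$. The contraction uses $\delta_{\mu\mu}=d$, and $K$ takes the pole part.

In the same notation the one-loop counterterm is
\begin{align}
\mathcal L^{(1)}_{\rm c.t.}=\frac1{16\pi^2\epsilon}\,{\rm tr}\Bigl[\frac1{24}Y_{\mu\nu}Y_{\mu\nu}-\frac12\int_0^1\rd\sigma\,\res{\hat Q\,\hat G|_{Q\to\sigma Q}\,1}\Bigr],
\end{align}
which follows by differentiating $\frac12{\rm Tr}\ln(-\cD^2+\sigma Q)$ and using 't~Hooft's result at $\sigma=0$. After reduction to an operator basis, the $L$-loop $\beta$-function is $2L$ times the coefficient of $1/\epsilon$~\cite{JMNP1}.

\subsection{Proof}

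\paragraph{Reduction to vacuum integrals.}
The two-loop effective action is $\frac18BGG-\frac1{12}AGGGA$. Fix one vertex at $x$. It acts as the source $A^T\delta\delta\delta$, whose Fourier transform is $\hat A^T1$. Integrating over the position of the second vertex sets $\sum p_i=0$. This gives eq.~\eqref{integrands}, in which the expansion eq.~\eqref{hat} is the Taylor expansion in external momenta.

We use the following standard properties of MS~\cite{Vladimirov,CK}. The counterterm of a graph is minus the pole part that remains after its subdivergences are subtracted. It vanishes if the graph is overall convergent, and it commutes with derivatives with respect to masses and external momenta. It can therefore be computed from the logarithmically divergent Taylor coefficients, with a mass as infrared regulator. Thus eq.~\eqref{main} holds with
\begin{align}
\mathcal P[f]=K\Bigl[\int_{p_1}\int_{p_2}f_m-\sum_{i=1}^3\int_{p_i}K\int_{\text{loop at fixed }p_i}f_m\Bigr],\qquad \int_p=\int\frac{\rd^dp}{\pi^{d/2}}\,,
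\label{Pdef}
\end{align}
where $f_m$ is $f$ with $p_i^2\to p_i^2+1$ in the denominators. It remains to evaluate eq.~\eqref{Pdef}.

In general Lorentz contractions do not commute with $K$, since they can produce factors of $d$. No such factor occurs in eq.~\eqref{integrands}: the propagators are scalar, and each $\partial/\partial p_\mu$ is contracted with a background tensor. The numerators are therefore independent of $\epsilon$, and eq.~\eqref{Pdef} is linear in them. Cancelling $p_i^2$ against a denominator is also allowed, because $p^2/(p^2+1)-1=-1/(p^2+1)$ leads to an overall convergent integral.

\paragraph{Factorizable terms.}
For $f_1\cdot f_2$, the $i=3$ subtraction is the integral of a polynomial and vanishes. With $I_j$ the regulated integral of $f_j$, the other terms are
\begin{align}
(I_1-KI_1)\cdot(I_2-KI_2)-KI_1\cdot KI_2\,.
\end{align}
The first product is finite, and $KI_j=\res{f_j}/\epsilon$ is the usual one-loop pole. This proves eq.~\eqref{rule2}.

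\paragraph{Sunset terms.}
We treat the numerator with Schwinger parameters, as in refs.~\cite{Tarasov,Jin}. With $U=t_1t_2+t_2t_3+t_3t_1$, the Gaussian integral is
\begin{align}
\int_{p_1}\int_{p_2}e^{-\sum t_ip_i^2}N=\frac{U^{-2+\epsilon}}{r!}\Bigl(\frac{\sum_it_i\Box_i}{4U}\Bigr)^rN\,.
\end{align}
No factor of $d$ is produced, because the momenta in $N$ are not contracted with each other. The multinomial expansion gives the sum in eq.~\eqref{rule1}, with $Z$ replaced by
\begin{align}
I=\int\rd^3t\ t_1^at_2^bt_3^c\,U^{-r-2+\epsilon}\,e^{-t_1-t_2-t_3}\,.
\end{align}

The subtractions act on each of these integrals separately. To see this for $i=1$, set $t_2=\rho\xi$ and $t_3=\rho(1-\xi)$. The inner Gaussian integral gives $\rho^\epsilon$ times an $\epsilon$-independent Laurent series in $\rho$, whose coefficients are polynomials in $\xi$ and $p_1$. Its MS pole is therefore obtained by
\begin{align}
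\int\rd\rho\ \rho^\epsilon\,(\cdots)\ \to\ \frac1\epsilon\,{\rm Res}_{\rho=0}(\cdots)\,.
\label{residue}
\end{align}
Taking the residue commutes with the Gaussian integral over $p_1$, so eq.~\eqref{residue} can be applied directly to $I$.

Since $U=\rho\,[t_1+\rho\xi(1-\xi)]$, the integrand of $I$ behaves as $\rho^{-1-n+\epsilon}$ with $n=a-r-1$. The subtraction is non-zero only for $a\ge r+1$. If $a$ is the largest exponent then $b,c\le r$, so the other two subtractions vanish.

Replace the exponential by $e^{-t_1-\kappa\rho}$, set $\rho=\sigma t_1$, and integrate over $t_1$. The integral and its subtraction become
\begin{align}
I(\kappa)&=\Gamma(2\epsilon)\int_0^\infty\rd\sigma\ \sigma^{-1-n+\epsilon}\,u(\sigma)\,(1+\kappa\sigma)^{-2\epsilon}\,,\nn
I_{\rm sub}(\kappa)&=\frac{\Gamma(\epsilon)}\epsilon\,[\sigma^n]\,u(\sigma)\,(1+\kappa\sigma)^{-\epsilon}\,,\nn
u(\sigma)&=\int_0^1\rd\xi\ \xi^b(1-\xi)^c\,[1+\sigma\xi(1-\xi)]^{-r-2+\epsilon}\,,
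\end{align}
where $[\sigma^n]$ extracts a Taylor coefficient. At $\epsilon=0$ the integrand of $I(\kappa)$ falls as $\sigma^{-2-r+\max(b,c)}$, so large $\sigma$ gives no pole. The region $\sigma\to0$ gives a simple pole, whose residue is the $\sigma^n$ coefficient. It follows that $I(1)-I(0)$ and $I_{\rm sub}(1)-I_{\rm sub}(0)$ have the same pole part, $-\epsilon^{-1}[\sigma^n]\,u(\sigma)\ln(1+\sigma)$. We may therefore set $\kappa=0$.

The $\sigma$ and $\xi$ integrals are now beta functions. Using $b+n=r-c$ and $c+n=r-b$,
\begin{align}
I(0)&=\frac{\Gamma(2\epsilon)\,\Gamma(\epsilon-n)\,\Gamma(r-b+1-\epsilon)\,\Gamma(r-c+1-\epsilon)}{\Gamma(r+2-\epsilon)}\,,\nn
I_{\rm sub}(0)&=\frac{\Gamma(\epsilon)}\epsilon\,\frac{(-1)^n(r-b)!\,(r-c)!\ \Gamma(a+1-\epsilon)}{n!\ a!\ \Gamma(r+2-\epsilon)}\qquad(n\ge0)\,.
\end{align}
The first line is the known one-mass vacuum integral~\cite{Vladimirov}. For $n<0$ its pole is eq.~\eqref{Z1}. For $n\ge0$, call the prefactor of eq.~\eqref{Z2} $z_0$. Then, up to finite terms,
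\begin{align}
I(0)&=\frac{z_0}{2\epsilon^2}\bigl[1+\epsilon\,(H_n-H_{r-b}-H_{r-c}+H_{r+1}-2\gamma_E)\bigr]\,,\nn
I_{\rm sub}(0)&=\frac{z_0}{\epsilon^2}\bigl[1+\epsilon\,(H_{r+1}-H_a-\gamma_E)\bigr]\,.
\end{align}
The difference is eq.~\eqref{Z2}, which completes the proof.

\subsection{Examples}

The lowest values of $Z_{abc}\equiv Z(a,b,c)$ are
\begin{align}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc|ccccc}
abc&100&111&210&300&221&311&320&410&500\\ \hline
1/\epsilon^2&-\frac12&0&-\frac14&\frac14&0&-\frac1{12}&-\frac16&\frac16&-\frac16\\
1/\epsilon&\frac12&\frac14&\frac18&-\frac7{24}&\frac1{12}&-\frac1{72}&\frac1{18}&-\frac5{36}&\frac{37}{180}
\end{array}
\end{align}
They obey $Z(a,b,c)=Z(a+1,b+1,c)+Z(a+1,b,c+1)+Z(a,b+1,c+1)$, as they must by the definition of $U$.

For a cubic vertex without derivatives, eq.~\eqref{rule1} is needed only in the cases
\begin{align}
\mathcal P\Bigl[\frac1{p_1^4p_2^2p_3^2}\Bigr]=Z_{100}\,,\qquad \mathcal P\Bigl[\frac{p_{1\mu}p_{1\nu}}{p_1^6p_2^2p_3^2}\Bigr]=\frac12\delta_{\mu\nu}Z_{210}\,,
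\end{align}
provided $Q$ is a matrix. They give $\mathcal P[\mathcal A]=(Z_{100}-2Z_{210})\,A_{abc}\cD^2A_{abc}-3Z_{100}\,A_{abc}Q_{cd}A_{abd}$. The same two cases determine the terms with one derivative vertex. In the normalization and Minkowski conventions of ref.~\cite{JMNP1}, we find
\begin{align}
a_{1,1}&=-3Z_{100}+6Z_{210}\,,& a_{2,1}&=-9Z_{100}\,,& a_{3,1}&=-12Z_{100}+18Z_{210}\,,\nn
a_{3,2}&=-18Z_{210}\,,& a_{4,1}&=4Z_{100}-2Z_{210}\,,& a_{4,2}&=-8Z_{100}+22Z_{210}\,.
\end{align}
These are the first six entries of Table~5 of that paper, including the two that involve $Y_{\mu\nu}$.

For a test at arbitrary rank, take $V=g\phi^4/4!$ and add $c\,(\xi\cdot p)^J$ to $Q$, with $\xi$ null and $J\ge2$ even. At external momentum $k$, the relevant sunset term has $N=(-2k\cdot p_1)^J(\xi\cdot p_2)^J$ and $\nu=(J+1,2,1)$. Only $\Box_3^J$ contributes, giving $(\xi\cdot k)^JZ(J,1,J)=(\xi\cdot k)^J/[2\epsilon J(J+1)]$. Including wavefunction renormalization,
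\begin{align}
\dot c=\Bigl\{\Bigl[\frac16-\frac1{J(J+1)}\Bigr]g^2c\Bigr\}_2\,,
\end{align}
the known twist-two result~\cite{WK}. As in ref.~\cite{JMNP2}, a dot is $\mu\,\rd/\rd\mu$, and $\{\ \}_L$ carries a factor $(16\pi^2)^{-L}$.

Finally, consider $\frac18C_{ab,cd}(\phi)\,(D\phi^a\cdot D\phi^b)(D\phi^c\cdot D\phi^d)$ in a constant background, where $Q=\nabla\nabla V$. Eq.~\eqref{rule2} gives
\begin{align}
V_{\rm c.t.}=\Bigl\{\frac1{8\epsilon^2}\,C_{ab,cd}\Bigl[(Q^2)_{ab}(Q^2)_{cd}+\Bigl(\frac12-\frac\epsilon4\Bigr)(Q^2)_{ac}(Q^2)_{bd}\Bigr]\Bigr\}_2\,.
\end{align}
The simple pole comes from a Lorentz trace that runs through both loops. Without such a trace, factorizable graphs drop out of the RGE~\cite{JMNP1}. With four or more derivatives, they must be kept in the usual MS scheme.

\section{Anomalous Dimensions at Arbitrary Mass Dimension}\label{sec:sum}

We now specialize to massless theories that are even in $\phi$, with a canonical quadratic action and no external gauge fields. Rather than expand the graphs of eq.~\eqref{main} in momenta, we do the inner loop first, which sums all orders in derivatives. The use of two-particle cuts and partial waves follows refs.~\cite{KPV2,CHW,EIR,BPS,Baratella}; see also ref.~\cite{Onshell}. We keep the $O(\epsilon)$ terms needed for an explicit result in MS.

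\subsection{Four-Field Operators}

Let $F_{abcd}(s,t,u)$ be the on-shell four-field vertex, so that the tree amplitude is $-F$. A potential $\lambda_{abcd}\phi^a\phi^b\phi^c\phi^d/4!$ gives $F=\lambda$. The Taylor coefficients of $F$ are the couplings of all non-redundant four-field operators. Set $y=-t/s$ and $\bar y=1-y$.

Define $F\circ_dG$ by joining two legs of $F$ to two legs of $G$, with on-shell momenta $\ell,\ell'$. One sums over their flavors, and averages over their direction $m$ in the center-of-mass frame using
\begin{align}
\vev{m_{i_1}\cdots m_{i_{2j}}}_d=\frac{\sum_{\rm pairings}\delta\cdots\delta}{(d-1)(d+1)\cdots(d+2j-3)}\,.
\label{avg}
\end{align}
Expand $\circ_d=\circ+\epsilon\,\circ'+\ldots$. The product $\circ'$ differs from $\circ$ by a factor $\frac23+\frac25+\ldots+\frac2{2j+1}$ in the term of rank $2j$. For a function of $y$ alone, the average has weight $(y\bar y)^{-\epsilon}$. On Legendre polynomials $P_J(1-2y)$ one has $P_J\circ G=P_J\int_0^1\rd y\,P_JG$, and in particular
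\begin{align}
P_J\circ\ln y=-\zeta_JP_J\,,\qquad P_J\circ\ln\bar y=-(-1)^J\zeta_JP_J\,,\qquad \zeta_0=1\,,\quad\zeta_{J>0}=\frac1{J(J+1)}\,.
\label{logs}
\end{align}

The integral we need has $\ell+\ell'=p_3+p_4$, $q=\ell-p_3$ and $p_3^2=p_4^2=0$. For any polynomial $N$,
\begin{align}
\int_\ell\frac{N(\ell)}{\ell^2\,\ell'^2\,(q^2)^\alpha}=I_0(s)\,(-s)^{-\alpha}\,\frac{\sin\pi\epsilon}{\sin\pi(\epsilon+\alpha)}\vev{N\,y^{-\alpha}}_d\,,
\label{triangle}
\end{align}
where $I_0$ is the scalar bubble and $q^2=sy$ inside the average. To prove this, average over rotations transverse to $p_3$ and $p_4$, which turns $N$ into a polynomial in $\ell^2$, $\ell'^2$ and $q^2$. Terms containing $\ell^2$ or $\ell'^2$ vanish on both sides. Powers of $q^2$ shift $\alpha$ by an integer on both sides. For $N=1$ the left-hand side is
\begin{align}
(-s)^{-\epsilon-\alpha}\,\frac{\Gamma(1-\epsilon-\alpha)^2\,\Gamma(\epsilon+\alpha)}{\Gamma(2-2\epsilon-\alpha)}\,,
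\end{align}
which equals the right-hand side by the reflection formula. MS counterterms are unchanged by a factor $1+O(\epsilon)$ per loop, so in this subsection we normalize $I_0=(-s)^{-\epsilon}/\epsilon$.

Let $T^d_s=F\circ_dF=T_s+\epsilon T_s'+\ldots$ in the $s$ channel, and similarly for $t$ and $u$. Define
\begin{align}
T=T_s+T_t+T_u\,,\qquad T'=T_s'+T_t'+T_u'\,,\qquad L=T_t\ln y+T_u\ln\bar y\,,
\end{align}
and write $F*G=\frac12(F\circ G+G\circ F)$. The one-loop graph is $-\frac12I_0T_s^d$ plus crossings, so the one-loop counterterm is $T/(2\epsilon)$.

At two loops, graphs containing a tadpole vanish. A sunset joining a six-field vertex to a four-field vertex is proportional to the square of an external momentum, and vanishes on shell. The field redefinitions that remove off-shell counterterms change the on-shell $F$ only through wavefunction renormalization. Two graphs remain in each channel: the chain of two bubbles, and a crossed-channel bubble inside a triangle. By eq.~\eqref{triangle} with $\alpha=0$ and $\alpha=\epsilon$, their values after subtraction are
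\begin{align}
\frac1{2\epsilon^2}\,F*_d\Bigl[\frac12T^d_s-T_s\Bigr]\,,\qquad
\frac1{2\epsilon^2}\,F*_d\Bigl[\frac12y^{-\epsilon}T^d_t+\frac12\bar y^{-\epsilon}T_u^d-T_t-T_u\Bigr]\,,
\label{twographs}
\end{align}
up to finite terms. The dependence on $\ln(-s)$ cancels in the poles. Their sum is
\begin{align}
-\frac1{4\epsilon^2}\,F*T-\frac1{4\epsilon}\bigl[F*(L-T')+F*'T\bigr]\,.
\end{align}
The RGE for all four-field couplings is therefore
\begin{align}
\boxed{\ \dot F=\{T\}_1+\Bigl\{\sum_{\rm legs}\gamma F+\sum_{s,t,u}\bigl[F*(L-T')+F*'T\bigr]\Bigr\}_2\ }
\label{rge4}
\end{align}
where $\gamma_{ab}=\lambda_{acde}\lambda_{bcde}/12$ acts on each flavor index. For one field with $F=g$, this gives $\{3g^2\}_1+\{-\frac{17}3g^3\}_2$.

\subsection{Operators with Any Number of Fields}

Next consider one insertion of an $n$-field operator, with on-shell vertex $f(p_1,\ldots,p_n)$, in the theory with quartic coupling $\lambda_{abcd}$. Let $h_{ij}f=f\circ\lambda$ and $h_{ij}'f=f\circ'\lambda$ act on legs $i,j$. In this subsection $T_t$, $T_u$ and $L$ are evaluated at $F=\lambda$. There are four kinds of two-loop graph.

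\paragraph{One pair of legs.}
Here eq.~\eqref{twographs} applies. The chain has no simple pole, and the triangle contributes $\frac12[f\circ L+f\circ'(T_t+T_u)]$ to $\dot f$.

\paragraph{Two disjoint pairs.}
The subtracted graph is $(h^d_{kl}h^d_{ij}-h^d_{kl}h_{ij}-h^d_{ij}h_{kl})f/(4\epsilon^2)$, with $h^d=h+\epsilon h'+\ldots$. It contributes $[h'_{ij},h_{kl}]f$. This is symmetric in the two pairs, because $h^d_{ij}$ and $h^d_{kl}$ commute.

\paragraph{Three legs.}
Let $P_{12}=p_1+p_2$ and $P=P_{12}+p_3$. One line from the operator, with momentum $\ell$ and flavor $e$, ends on the vertex with legs $1,2$. Two more, with flavors $g,h$, form a bubble ending on the vertex with leg 3. Let $N_{egh}(\ell)+\epsilon N_{egh}'(\ell)+\ldots$ be the average of $f$ over the direction of this pair, at total momentum $P-\ell$. Terms proportional to $\ell^2$ give a sunset at $p_3^2=0$, and are dropped from $N$ and $N'$. Then $\Box=\partial^2/\partial\ell^2$ generates no factor of $d$.

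Feynman parameters give
\begin{align}
I_\alpha[N]&\equiv\int_\ell\frac{N(\ell)}{\ell^2(\ell-P_{12})^2[(\ell-P)^2]^\alpha}\nn
&=\int_0^1\rd w\,\rd v\,\frac{w^{\alpha-1}(1-w)}{\Gamma(\alpha)}\sum_j\frac{\Gamma(\alpha+\epsilon-j)}{j!\,\Delta^{\alpha+\epsilon-j}}\Bigl(\frac\Box4\Bigr)^jN(\ell_0)\,,
\label{feyn}
\end{align}
where $\ell_0=(1-w)vP_{12}+wP$ and $\Delta=(1-w)(1-v)[(1-w)vP_{12}^2+wP^2]$. Define the polynomial
\begin{align}
G_N(w)=(1-w)\int_0^1\rd v\sum_j\frac{(-\Delta\,\Box/4)^j}{(j!)^2}\,N(\ell_0)\,.
\end{align}
The subtracted integral is $(1/\epsilon+2-\gamma_E)\,I_\epsilon[N+\epsilon N']-I_0[N]/\epsilon$. On expanding $w^{\epsilon-1}=\delta(w)/\epsilon+(1/w)_++\ldots$, the terms with $\ln\Delta$, $H_j$ and $\gamma_E$ cancel. The poles are $-G_N(0)/(2\epsilon^2)+W/(2\epsilon)$, with
\begin{align}
W=2G_N(0)+G_{N'}(0)+\int_0^1\frac{\rd w}w\,\bigl[G_N(w)-G_N(0)\bigr]\,.
\label{W}
\end{align}
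The symmetry factor is $1/2$, so the contribution to $\dot f$ is
\begin{align}
\mathcal X_{12|3}=-\lambda_{a_1a_2ec}\,\lambda_{ca_3gh}\,W_{egh}\,.
\end{align}

\paragraph{Sunset.}
Three lines from the operator can also end on a single vertex with external momentum $P$. The same calculation without the propagator $1/(\ell-P_{12})^2$ gives the pole $-P^2S/(2\epsilon)$, where
\begin{align}
S=\int_0^1\rd w\,(1-w)\sum_j\frac{[-w(1-w)P^2\,\Box/4]^j}{j!\,(j+1)!}\,N(wP)\,.
\end{align}
The counterterm $-\lambda P^2S/(12\epsilon)$ has $n-2$ fields and vanishes on shell. The equations of motion convert it into an $n$-field operator, which contributes
\begin{align}
\mathcal Y_{123}=\frac13\,\lambda_{a_1a_2a_3c}\,\lambda_{cegh}\,S_{egh}\,.
\end{align}

Adding the four contributions,
\begin{align}
\dot f=\Bigl\{\sum_{i<j}h_{ij}f\Bigr\}_1+\Bigl\{&\sum_{\rm legs}\gamma f+\frac12\sum_{i<j}\bigl[f\circ L+f\circ'(T_t+T_u)\bigr]_{ij}+\sum_{\{ij\},\{kl\}}[h'_{ij},h_{kl}]f\nn
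&+\sum_{i<j}\sum_{k\ne i,j}\mathcal X_{ij|k}+\sum_{i<j<k}\mathcal Y_{ijk}\Bigr\}_2\,,
\label{rgen}
\end{align}
where the third two-loop sum runs over unordered pairs of disjoint pairs. Through two loops, no operator mixes into a non-redundant operator with fewer fields, as expected from ref.~\cite{BPS0}. The anomalous dimension matrix is thus block triangular. Eq.~\eqref{rgen} gives all its diagonal blocks, and so determines its eigenvalues. The remaining blocks follow from eq.~\eqref{main}.

For $\phi^n$ with one field, $W=1$ and $S=1/2$. The two-loop anomalous dimension is then $-g^2n(17n^2-33n+13)/36$, which reproduces the known dimensions of $\phi^n$~\cite{Henriksson}. As a test of the harmonic numbers in eq.~\eqref{Z2}, put $(\xi\cdot k)^J$ on one bubble line, with $\xi$ null and $P_{12}=0$. In units of $(\xi\cdot P)^J$, $G_N=(1-w)^{J+1}/(J+1)$ and $W=1/(J+1)^2$. The poles equal $Z(J+1,0,J)$, which is the value given by eq.~\eqref{rule1}.

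\section{The $O(n)$ EFT}\label{sec:on}

With $O(n)$ symmetry,
\begin{align}
F_{abcd}=\sa(s,t,u)\,\delta_{ab}\delta_{cd}+\sa(t,s,u)\,\delta_{ac}\delta_{bd}+\sa(u,t,s)\,\delta_{ad}\delta_{bc}\,,
\end{align}
where $\sa$ is symmetric in its last two arguments. Write $\sa_s=\sa(s,t,u)$ and $\sa_t=\sa(t,s,u)$. The sum of $*$ over channels becomes
\begin{align}
\sa\star\sfb=[n\,\sa_s\circ\sfb_s+2\sa_s\circ\sfb_t+2\sa_t\circ\sfb_s](s;t)+2[\sa_t\circ\sfb_t](t;s)+2[\sa_t\circ\sfb_t](u;s)\,.
\label{star}
\end{align}
The arguments are the channel energy and the momentum transfer. Eq.~\eqref{rge4} reads
\begin{align}
\dot\sa=\{\sa\star\sa\}_1+\bigl\{4\gamma\,\sa+\sa\star L-\sa\star(\sa\star'\sa)+\sa\star'(\sa\star\sa)\bigr\}_2\,.
\label{rgeon}
\end{align}
In terms of $v=n\,\sa_s\circ\sa_s+4\sa_s\circ\sa_t$ and $w=2\sa_t\circ\sa_t$,
\begin{align}
L_s=w(t;s)\ln y+w(u;s)\ln\bar y\,,\qquad L_t=v(t;s)\ln y+w(u;t)\ln\bar y\,.
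\label{Lon}
\end{align}

For $V=\lambda(\phi\cdot\phi)^2/4$, set $\sa=2\lambda+f$, so that $\gamma=(n+2)\lambda^2$. Let $f$ have degree $k\ge1$, corresponding to dimension $4+2k$. At $s=1$, let $f_{sJ}$ and $f_{tJ}$ be the Legendre coefficients of $f_s$ and $f_t$, and define
\begin{align}
\bar f&=\int_0^1\rd y\begin{pmatrix}f_s\\f_t\end{pmatrix},&
\bar f'&=-\int_0^1\rd y\,(2+\ln y\bar y)\begin{pmatrix}f_s\\f_t\end{pmatrix},\nn
\rho&=\frac{(-1)^k}{k+1}\,,&\theta&=\rho\,(H_{k+1}-2)\,.
\end{align}
Here $\rho$ is the average of $(-y)^k$, and $\theta$ is the sum of its $\epsilon$-derivative and the average of $(-y)^k\ln y$. Linearizing eq.~\eqref{rgeon} and using eq.~\eqref{logs},
\begin{align}
\dot f=\{4\lambda\,e\cdot M\bar f\}_1+4\lambda^2\Bigl\{&(n+2)f-\Sigma+2\theta\,e\cdot MEM\bar f\nn
&+e\cdot\bigl[(n+8)M-2M(1+\rho E)M\bigr]\bar f'\Bigr\}_2\,,
\label{linear}
\end{align}
where
\begin{align}
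e&=(s^k,\ t^k+u^k)\,,\qquad M=\begin{pmatrix}n+2&2\\0&2\end{pmatrix},\qquad E=\begin{pmatrix}0&2\\1&1\end{pmatrix},\nn
\Sigma&=\sum_J\zeta_J\Bigl(\bigl[6(n+2)f_{sJ}+4(1+(-1)^J)f_{tJ}\bigr]\Pi^s_J+2\bigl[n+4+2(-1)^J\bigr]f_{tJ}\,(\Pi_J^t+\Pi_J^u)\Bigr)\,,
\end{align}
with $\Pi_J^s=s^kP_J(1+2t/s)$, $\Pi_J^t=t^kP_J(1+2s/t)$ and $\Pi^u_J=u^kP_J(1+2s/u)$. The factor $H_{k+1}-2$ also follows from eq.~\eqref{W}, since $G_N\propto(1-w)^{k+1}$ for four fields. This checks eq.~\eqref{rge4} against eq.~\eqref{rgen} for every $k$.

At dimension six, $f\propto s$ and $\Sigma=\frac{17}2(n+2)f$. The anomalous dimension is $\{4(n+2)\lambda\}_1+\{-34(n+2)\lambda^2\}_2$, the value found for $C_E$ in ref.~\cite{JMNP2}.

For a single field, write $F=g+f$ with $f$ totally symmetric, and $\sigma_k=s^k+t^k+u^k$. Then
\begin{align}
\dot f=\{2g\bar f\sigma_k\}_1+g^2\Bigl\{\frac f3-2\sum_{J\ \rm even}\zeta_Jf_J\,(\Pi_J^s+\Pi^t_J+\Pi^u_J)+\bigl[4\theta\bar f+(1-4\rho)\bar f'\bigr]\sigma_k\Bigr\}_2\,.
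\end{align}
For $k\ge2$ the one-loop matrix has rank one, with right eigenvector $\sigma_k$ and left eigenvector $f\mapsto\bar f$. The two-loop correction to its non-zero eigenvalue follows from first-order perturbation theory.

The identity $\int_0^1\rd y\,y^{z-1}P_J(1-2y)=(1-z)_J/(z)_{J+1}$, continued to $z=\pm(k+1)$, gives both the $J$-th Legendre coefficient of $t^k$ and the $s$-wave projection of $\Pi_J^t$. Their product is $(2J+1)\rho^2$, so the sum over $J$ is harmonic. With $\omega=1+2\rho$, the eigenvalue is
\begin{align}
\gamma_k=\{2\omega g\}_1+g^2\Bigl\{&\frac13-2\omega-\frac{8\rho^2}\omega\bigl(H_{2\lfloor k/2\rfloor+1}-1\bigr)+4\theta\omega\nn
&+2\rho(1-4\rho)(2H_{k+1}-H_k-2)\Bigr\}_2\,.
\end{align}
The two-loop coefficients for $k=2,3,4$ are $-\frac{104}{27}$, $-\frac{15}8$ and $-\frac{601}{250}$. At the fixed point in $d=4-\varepsilon$, the case $k=2$ gives the known dimension $8-\frac89\varepsilon+\frac{22}{81}\varepsilon^2$ of $\Box^2\phi^4$~\cite{Cao1,Henriksson}. As $k\to\infty$, $\gamma_k\to\{2g\}_1+\{-\frac53g^2\}_2$, which is twice the anomalous dimension of $\phi^2$.

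\section{SMEFT}\label{sec:smeft}

We consider scalar loops in the massless limit, with $V=\lambda(H^\dagger H)^2$. The vertex for $H_iH^{\dagger k}H_jH^{\dagger l}$ is $\sfc(s,t)\,\delta_i^k\delta_j^l+\sfc(t,s)\,\delta_i^l\delta_j^k$, where $s$, $t$ and $u$ belong to the pairs $ik$, $il$ and $ij$. Polynomials $\sfc$ of degree $k$ correspond to the operators $H^4D^{2k}$. With $\sfc_s=\sfc(s,t)$, $\sfc_t=\sfc(t,s)$ and $\sfc_u=\sfc(t,u)$, the product is
\begin{align}
\sfc\star\sd=2[2\sfc_s\circ\sd_s+\sfc_s\circ\sd_t+\sfc_t\circ\sd_s](s;t)+2[\sfc_t\circ\sd_t](t;s)+2[\sfc_u\circ\sd_u](u;s)\,.
\end{align}
For $\sfc=2\lambda+f$, the linearized RGE is eq.~\eqref{linear} with $n=4$, three-component vectors built from $(f_s,f_t,f_u)$, and
\begin{align}
e&=(s^k,t^k,u^k)\,,\qquad M=\begin{pmatrix}6&2&0\\0&2&0\\0&0&2\end{pmatrix},\qquad E=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\nn
\Sigma&=4\sum_J\zeta_J\Bigl(\bigl[(6+3(-1)^J)f_{sJ}+(1+(-1)^J)f_{tJ}\bigr]\Pi_J^s\nn
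&\hspace{2.5cm}+(4+(-1)^J)\bigl[f_{tJ}\Pi^t_J+f_{uJ}\Pi^u_J\bigr]\Bigr)\,.
\label{smeft}
\end{align}
This gives the two-loop mixing of the $H^4D^{2k}$ operators for every $k$.

At dimension six, $f\propto s$ and $f\propto t$ correspond to $C_{H\Box}$ and $C_{HD}$. Their anomalous dimensions are $\{24\lambda\}_1+\{-204\lambda^2\}_2$ and $\{12\lambda\}_1+\{-144\lambda^2\}_2$, as in ref.~\cite{JMNP2}. The first case beyond ref.~\cite{HKR} is dimension ten. Writing
\begin{align}
f=C_1\,s^3+C_2\,stu+C_3\,(t^3-stu)+C_4\,(s-t)(t-u)(u-s)\,,
\end{align}
we find
\begin{align}
\dot C_1&=\lambda\{24C_1+4C_2\}_1+\lambda^2\bigl\{-144C_1-\tfrac{34}3C_2\bigr\}_2\,,\nn
\dot C_2&=\lambda\{-6C_1+4C_2\}_1+\lambda^2\bigl\{12C_1-\tfrac{253}3C_2\bigr\}_2\,,\nn
\dot C_3&=\lambda\{10C_3\}_1+\lambda^2\bigl\{-\tfrac{533}6C_3\bigr\}_2\,,\nn
\dot C_4&=\lambda^2\{-30C_4\}_2\,.
\end{align}
The block structure is required by the custodial $O(4)$ symmetry of the quartic interaction. It is not manifest in eq.~\eqref{smeft}, and so checks the calculation. Terms with products of lower-dimension coefficients are given by eq.~\eqref{rge4}.

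\section{$\chi$PT}\label{sec:chpt}

For Goldstone bosons on the sphere $S^n$,
\begin{align}
\sa=\sum_{k\ge1}\sum_{j\le k/2}c_{kj}\,s^{k-2j}(tu)^j\,,\qquad c_{10}=-\frac1{f^2}\,,
\end{align}
where $f$ is now the decay constant and $c_{kj}$ is a coupling of order $p^{2k}$. The case $n=3$ is two-flavor $\chi$PT in the chiral limit. There $c_{20}=-(2\ell_1+\ell_2)/f^4$ and $c_{21}=2\ell_2/f^4$, in terms of the constants of ref.~\cite{GL}. The products needed in eq.~\eqref{rgeon} are listed in Appendix~\ref{app}.

At order $p^6$, the two-loop terms are
\begin{align}
\dot c_{30}\supset\Bigl\{-\frac{5n+39}{216}\,c_{10}^3\Bigr\}_2\,,\qquad \dot c_{31}\supset\Bigl\{\frac{57n-13}{216}\,c_{10}^3\Bigr\}_2\,.
\label{p6}
\end{align}
We compare with refs.~\cite{BCE,JMNP2} for two flavors. Their operators $Y_1,\ldots,Y_6$ contribute to $\sa$ as $8K_i^r/f^6$ times
\begin{align}
\bigl(s^3,\ \ 2s^3,\ \ 3stu-2s^3,\ \ 3stu-s^3,\ \ stu-2s^3,\ \ -stu\bigr)\,.
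\end{align}
Table~1 of ref.~\cite{JMNP2} gives $\dot K_i^r\supset\{(-458,-31,97,-98,-335,-180)/1728\}_2$. The sum is $(54s^3-158\,stu)/(216f^6)$, in agreement with eq.~\eqref{p6} at $n=3$.

At order $p^8$, the two-loop graphs contain a four-derivative vertex, and lie outside the scope of ref.~\cite{JMNP2}. Eq.~\eqref{rgeon} gives
\begin{align}
\dot c_{40}&\supset\frac{c_{10}^2}{5400}\bigl\{(525-237n)\,c_{20}+(300n^2-249n+1059)\,c_{21}\bigr\}_2\,,\nn
\dot c_{41}&\supset\frac{c_{10}^2}{5400}\bigl\{(2442n-2949)\,c_{20}+(493n-10363)\,c_{21}\bigr\}_2\,,\nn
\dot c_{42}&\supset\frac{c_{10}^2}{5400}\bigl\{(3672n-4248)\,c_{20}+(2538n-4758)\,c_{21}\bigr\}_2\,.
\label{p8}
\end{align}
To our knowledge these terms have not been computed before. For $n=1$, $c_{10}$ is redundant and only $2c_{40}+c_{42}$ is physical. Eq.~\eqref{p8} vanishes for this combination, as it should. The full order-$p^8$ RGE also contains the one-loop terms $\sa\star\sa$, and a three-loop term proportional to $c_{10}^4$ which is not determined here.

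\section{Conclusions}\label{sec:conc}

We have extended the geometric two-loop counterterm formula to scalar EFTs with any number of derivatives. The table of sunset coefficients of the two-derivative theory is replaced by the single function in eqs.~\eqref{Z1} and \eqref{Z2}. Every operator generated by renormalization can now be inserted back into the formula, so the two-loop RGE form a closed system. For massless theories, eqs.~\eqref{rge4} and \eqref{rgen} give explicit RGE at every mass dimension.

Only scalar loops have been treated. The integrals in Sec.~\ref{sec:deriv} do not depend on spin, but fermion and gauge loops produce factors of $d$ inside subgraphs, which would have to be tracked in the subtraction.

\begin{appendix}

\section{Products for the $O(n)$ Theory}\label{app}

A polynomial of degree $k$ is listed by its coefficients of $s^k$, $s^{k-2}tu$ and $s^{k-4}(tu)^2$. Eqs.~\eqref{avg} and \eqref{star} give
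\begin{align}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\sa,\ \sfb&\sa\star\sfb&\sa\star'\sfb\\ \hline
s,\ s&(n-\frac53,\ -\frac43)&(-\frac19,\ -\frac29)\\
s,\ s^2&(n-\frac16,\ -\frac56)&(\frac1{18},\ -\frac1{18})\\
s,\ tu&(\frac{n-11}6,\ \frac53)&(-\frac{n+1}{18},\ \frac19)\\
s,\ s^3&(n-\frac75,\ -\frac7{10},\ \frac45)&(-\frac{29}{150},\ -\frac{17}{150},\ \frac{29}{75})\\
s,\ stu&(\frac n6,\ \frac23,\ -\frac13)&(-\frac n{18},\ -\frac29,\ \frac19)\\
s^2,\ s^2&(n+\frac75,\ -\frac8{15},\ \frac45)&(\frac{29}{150},\ -\frac8{225},\ \frac{29}{75})\\
s^2,\ tu&(\frac n6-\frac75,\ \frac{26}{15},\ -\frac13)&(-\frac n{18}-\frac{29}{150},\ \frac{116}{225},\ \frac19)\\
tu,\ tu&(\frac n{30},\ -\frac n{30}-\frac53,\ \frac43)&(-\frac{13n}{900},\ \frac29-\frac{8n}{225},\ \frac29)
\end{array}
\end{align}
The functions in eq.~\eqref{Lon} are
\begin{align}
v(s;t)&=(n-2)\,c_{10}^2s^2+\tfrac13c_{10}\bigl[(6n-2)\,c_{20}+(n-7)\,c_{21}\bigr]s^3+\ldots\,,\nn
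w(s;t)&=\tfrac13c_{10}^2\,s(2s+t)+\tfrac13c_{10}\bigl[-c_{20}\,(3s+2t)+2c_{21}\,(s-t)\bigr]s^2+\ldots\,.
\end{align}
Using $\int_0^1\rd y\,y^j\ln y=-1/(j+1)^2$, the terms of degree three and four in $\sa\star L$ are
\begin{align}
(\sa\star L)_3&=\frac{c_{10}^3}{216}\,(57-65n,\ \ 69n-61)\,,\nn
(\sa\star L)_4&=\frac{c_{10}^2c_{20}}{5400}\,(525-393n,\ \ 3858n-4341,\ \ 2328-2592n)\nn
&\quad+\frac{c_{10}^2c_{21}}{5400}\,(1839n-2829,\ \ -1883n-187,\ \ 762n+1218)\,.
\end{align}
Substitution in eq.~\eqref{rgeon} gives eqs.~\eqref{p6} and \eqref{p8}.

\end{appendix}

\end{document}
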